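\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\large\bf A short proof of the Hamilton differential Harnack inequality
for Witten Laplacian on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{minipage}{115mm}
{\bf Abstract}. In this paper, we give a short proof of a theorem of S.~Li and
X.-D.~Li: under the $CD(-K,m)$-condition, Hamilton's differential Harnack
inequality holds for every positive solution of the weighted heat equation on a
complete Riemannian manifold. We integrate by parts once, against a high power
of the Harnack quantity, on a ball whose radius grows with the exponent. The
proof needs no maximum principle, no second derivative of a cut-off function, no
barrier at the cut locus and no heat semigroup.
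\end{minipage}

\section{Introduction}

A differential Harnack inequality bounds the gradient of a positive solution of a
parabolic equation in terms of its time derivative. Let $u>0$ solve
$\partial_tu=\Delta u$ on a complete Riemannian manifold of dimension $n$. When
$Ric\geq 0$, Li and Yau \cite{LY} obtained
\begin{equation}\label{LY}
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\leq\frac{n}{2t}.
\end{equation}
For compact manifolds with $Ric\geq -K$, $K\geq0$, Hamilton \cite{H} found the
extension
\begin{equation}\label{Ham}
\frac{|\nabla u|^2}{u^2}-e^{2Kt}\frac{\partial_tu}{u}\leq\frac{n}{2t}e^{4Kt}.
\end{equation}
Further estimates of this type are due to Bakry and Qian \cite{BQ}, Li and Xu
\cite{LX}, and Bakry, Bolley and Gentil \cite{BBG}. In \cite[Corollary 1.2]{YZ},
Yu and Zhao showed that, on complete manifolds with $Ric\geq-K$,
\begin{equation}\label{YZ}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\leq\frac{n\alpha^2}{2t}
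\qquad\text{whenever }\alpha>1+Kt.
\end{equation}

We now fix the notation for the weighted case. Throughout, $(M,g)$ is a complete
connected Riemannian manifold of dimension $n$ without boundary, $\phi\in C^2(M)$
and $d\mu=e^{-\phi}dv$. We write $r$ for the distance from a fixed point $o$, and
$B_R=\{r<R\}$. The Witten Laplacian $L=\Delta-\nabla\phi\cdot\nabla$ is symmetric
with respect to $\mu$. For $m\in[n,\infty)$ and $K\geq0$, the
$CD(-K,m)$-condition of Bakry and Emery \cite{BE} is
\[
Ric_{m,n}(L):=Ric+\nabla^2\phi-\frac{\nabla\phi\otimes\nabla\phi}{m-n}\geq-Kg,
\]
where $m=n$ is allowed only for constant $\phi$, the last term being omitted.
Bochner's formula for a smooth function $f$ reads
\[
L|\nabla f|^2-2\nabla f\cdot\nabla Lf
=2|\nabla^2f|^2+2(Ric+\nabla^2\phi)(\nabla f,\nabla f).
\]
Since $|\nabla^2f|^2\geq\frac{(\Delta f)^2}{n}\geq\frac{(Lf)^2}{m}
-\frac{(\nabla\phi\cdot\nabla f)^2}{m-n}$, the $CD(-K,m)$-condition gives
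\begin{equation}\label{CD}
L|\nabla f|^2-2\nabla f\cdot\nabla Lf\geq\frac2m(Lf)^2-2K|\nabla f|^2.
\end{equation}

In \cite[Theorem 2.1]{LL}, S.~Li and X.-D.~Li extended (\ref{Ham}), with $m$ in
place of $n$, to all positive solutions of
\begin{equation}\label{heat}
\partial_tu=Lu
\end{equation}
under the $CD(-K,m)$-condition. The compact case is quick. The difficulty is the
non-compact case, where nothing is assumed about $u$ at infinity. It is handled
in \cite{LL}, as in \cite{LY,LX,YZ}, by a localized maximum principle.

The purpose of this paper is to replace that argument by a three-line integral
estimate, namely (\ref{energy}) below. The inequalities we obtain are known, and
the contribution is the proof. The other results of \cite{LL}, among them the
$W$-entropy formulas, are not discussed here.

\section{Statement of main results}

Our first statement contains the theorem of S.~Li and X.-D.~Li. We put it in the
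form (\ref{YZ}) of Yu and Zhao, because this lets us keep the parameter constant
in time during the proof.

\begin{theorem}\label{main}
Assume the $CD(-K,m)$-condition, with $m\in[n,\infty)$ and $K\geq0$. Let $u$ be
any positive solution of $(\ref{heat})$ on $M\times(0,T_0)$, where
$0<T_0\leq\infty$. Then, for every $t\in(0,T_0)$ and every $\alpha\geq1+Kt$,
\begin{equation}\label{alpha}
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}{u}\leq\frac{m\alpha^2}{2t}.
\end{equation}
In particular, the choice $\alpha=e^{2Kt}$ gives Hamilton's inequality
\[
\frac{|\nabla u|^2}{u^2}-e^{2Kt}\frac{\partial_tu}{u}\leq\frac{m}{2t}e^{4Kt},
\]
which for $K=0$ is the Li-Yau inequality $(\ref{LY})$ with $m$ in place of $n$.
\end{theorem}

The next result takes the place of the maximum principle. It assumes no curvature
bound and no growth condition on the function.

\begin{theorem}\label{liouville}
Suppose that, for some constant $C>0$,
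\begin{equation}\label{vol}
\mu(B_R)\leq Ce^{CR},\qquad\forall R>0.
\end{equation}
Let $Q\in C^1(M\times(0,T])$ tend to $-\infty$ locally uniformly as $t\to0$, and
suppose that, for some constant $A\geq0$,
\begin{equation}\label{absorb}
\partial_tQ-LQ\leq A\frac{|\nabla Q|^2}{Q}-Q^2\qquad\text{on }\{Q>0\}.
\end{equation}
Then $Q\leq0$ on $M\times(0,T]$.
\end{theorem}

Here (\ref{absorb}) is required only in the weak sense. That is, for each $t$ and
each compactly supported Lipschitz function $\zeta\geq0$ on $M$ which vanishes
where $Q(\cdot,t)\leq0$,
\begin{equation}\label{weak}
\int_M(\zeta\,\partial_tQ+\nabla\zeta\cdot\nabla Q)\,d\mu
\leq\int_{\{Q>0\}}\zeta\left(A\frac{|\nabla Q|^2}{Q}-Q^2\right)d\mu.
\end{equation}

The hypothesis (\ref{vol}) is supplied by a crude form of the weighted
Bishop-Gromov theorem, see \cite{Qian,WW}.

\begin{proposition}\label{volume}
The $CD(-K,m)$-condition implies $(\ref{vol})$.
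\end{proposition}

Section 3 proves these three statements in the order given. The proofs of the
last two do not use the first. In Section 4 we compare the argument with earlier
ones and indicate where its ingredients come from.

\section{Hamilton Harnack inequality by integration by parts}

\subsection{Proof of Theorem \ref{main}}

Fix $T\in(0,T_0)$. We prove (\ref{alpha}) at time $T$, and by continuity we may
take $\alpha>1+KT$. Replacing $u(x,t)$ by $u(x,t+s)$ and letting $s\to0^+$ at the
end, we may also assume that $u$ is a positive solution on an open time interval
containing $[0,T]$.

The function $f=\log u$ satisfies $f_t=Lf+|\nabla f|^2$. Let
$\mathcal P=\partial_t-L-2\nabla f\cdot\nabla$. Differentiating the equation and
using (\ref{CD}), we get
\[
\mathcal Pf_t=0,\qquad
\mathcal P|\nabla f|^2=2\nabla f\cdot\nabla Lf-L|\nabla f|^2
\leq-\frac2m(Lf)^2+2K|\nabla f|^2.
\]
Put
\[
Q=\frac{2}{m\alpha^2}\left(|\nabla f|^2-\alpha f_t\right)-\frac1t,
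\qquad b=\frac{2(\alpha-1)}{m\alpha^2}>0.
\]
Then $-\frac{2}{m\alpha}Lf=Q+\frac1t+b|\nabla f|^2$. For $t\leq T$ we have
$K\leq\frac{\alpha-1}{t}$, that is, $\frac{4K}{m\alpha^2}\leq\frac{2b}{t}$. Hence
\begin{equation}\label{PQ}
\mathcal PQ\leq-\left(Q+\frac1t+b|\nabla f|^2\right)^2
+\frac{2b}{t}|\nabla f|^2+\frac1{t^2}.
\end{equation}
Where $Q>0$, every term in the expansion of the square is non-negative, and two of
them cancel the last two terms of (\ref{PQ}). Thus
$\mathcal PQ\leq-2bQ|\nabla f|^2-Q^2$ there, and so
\[
\partial_tQ-LQ\leq2\nabla f\cdot\nabla Q-2bQ|\nabla f|^2-Q^2
\leq\frac{|\nabla Q|^2}{2bQ}-Q^2.
\]
Because of the term $-1/t$, we have $Q\to-\infty$ locally uniformly as $t\to0$.
By Proposition \ref{volume} and Theorem \ref{liouville}, $Q(\cdot,T)\leq0$, which
is (\ref{alpha}). \hfill$\square$

\begin{remark}{\rm
For smooth $\phi$ the computation above is pointwise. For $\phi\in C^2(M)$ it is
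valid in the weak sense, by local regularity. Indeed, the coefficients of $L$ are
$C^1$ and independent of $t$. The interior Schauder estimates, applied to
difference quotients in $t$, show that $\partial_tu$ is again a classical
solution. Hence $Q$ is $C^1$ and $\mathcal Pf_t=0$ pointwise. At each time,
$\Delta f=f_t-|\nabla f|^2+\nabla\phi\cdot\nabla f$ is $C^1$, so
$f\in W^{3,2}_{\rm loc}(M)$, and (\ref{CD}) holds weakly for $f$ by smooth
approximation. Therefore (\ref{PQ}) holds weakly on all of $M$. The remaining
steps are pointwise estimates of continuous terms on $\{Q>0\}$, and they give
(\ref{weak}).}
\end{remark}

\subsection{Proof of Theorem \ref{liouville}}

Write $a_+=\max\{a,0\}$. For $p>A+3$, let
\[
\eta=\left(1-\frac rp\right)_+,\qquad\varepsilon=\frac1{p-2-A}.
\]
By completeness $\eta$ has compact support, and
$|\nabla\eta^{2p}|\leq2\eta^{2p-1}$ almost everywhere. Take
$\zeta=\eta^{2p}Q_+^{p-2}$ in (\ref{weak}) and use
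$2xy-\varepsilon^{-1}x^2\leq\varepsilon y^2$. This gives
\begin{equation}\label{energy}
\begin{split}
&\frac1{p-1}\frac{d}{dt}\int_M\eta^{2p}Q_+^{p-1}d\mu\\
&\quad\leq\int_M\left[2\eta^{2p-1}Q_+^{p-2}|\nabla Q|
-\varepsilon^{-1}\eta^{2p}Q_+^{p-3}|\nabla Q|^2-\eta^{2p}Q_+^p\right]d\mu\\
&\quad\leq\int_M(\eta^2Q_+)^{p-1}\left(\varepsilon-\eta^2Q_+\right)d\mu
\ \leq\ \varepsilon^p\mu(B_p),
\end{split}
\end{equation}
since $z^{p-1}(\varepsilon-z)\leq\varepsilon^p$ for all $z\geq0$. The integral on
the left vanishes for small $t$. So, by (\ref{vol}), for every $t\in(0,T]$,
\[
\left(\int_M\eta^{2p}Q_+^{p-1}d\mu\right)^{1/p}
\leq\frac{(CTp)^{1/p}\,e^{C}}{p-2-A}\longrightarrow0\qquad(p\to\infty).
\]
Suppose that $Q(\cdot,t)\geq\delta>0$ on some ball. For large $p$ we have
$\eta\geq1/2$ on that ball, so the left-hand side has lower limit at least
$\delta/4$. This contradiction shows that $Q\leq0$. \hfill$\square$

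\subsection{Proof of Proposition \ref{volume}}

The argument is classical, and we include it to show that (\ref{CD}) is the only
curvature input. The cut locus of $o$ is a null set. Off it, write
$d\mu=J(r,\theta)\,dr\,d\theta$ in polar coordinates, with $0<r<c(\theta)$. Along
each ray, $h=\partial_r\log J$ equals $Lr$, and (\ref{CD}) applied to $r$ gives
$h'\leq K-h^2/m$. Hence, for $1<r<c(\theta)$ and $0\leq s\leq1$,
\[
\frac{d}{ds}\left[s^2h(r-1+s)\right]\leq2sh-\frac{s^2h^2}{m}+Ks^2\leq m+K.
\]
Integration in $s$ yields $h(r)\leq m+K$, so
$J(r,\theta)\leq J(1,\theta)e^{(m+K)(r-1)}$. As $J(1,\cdot)$ is bounded and
$\mu(B_1)<\infty$, (\ref{vol}) follows. \hfill$\square$

\section{Comparison with other proofs}

The proofs in \cite{LY,LX,YZ,LL} multiply the Harnack quantity by a cut-off
function $\psi(r)$ and examine a maximum point of the product. They need a lower
bound for the Laplacian of $\psi(r)$, Calabi's argument \cite{Cal} in case the
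maximum lies on the cut locus, and the solution of a quadratic inequality with
several error terms depending on the radius. In Section 3 the cut-off function is
differentiated once, the cut locus matters only as a null set, and the whole
error is the single term $\varepsilon^p\mu(B_p)$. The Riccati inequality behind
the Laplacian comparison theorem still appears, but only to give (\ref{vol}), with
an irrelevant constant. Neither compact $M$ nor $K=0$ is a separate case. The
computation leading to (\ref{PQ}) is that of Li and Yau, and the range of $\alpha$
is that of Yu and Zhao. The maximum principle does give more in one respect, since
it also yields local estimates on balls.

The semigroup proofs of Bakry and Ledoux \cite{BL} and of Bakry, Bolley and Gentil
\cite{BBG} are short, and the latter gives a sharper inequality. They apply to
solutions $u=e^{tL}u_0$ with $u_0$ in a suitable class of bounded functions. On a
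non-compact manifold, they rely on global bounds to differentiate under the
semigroup. To reach every positive solution, as in Theorem \ref{main}, one needs
in addition a representation or uniqueness theorem for positive solutions; see
Baudoin and Yang \cite[Section 4.8]{BY} for a step of this kind. Neither
ingredient is needed here. Goffi and Pediconi \cite{GP} prove (\ref{LY}) on closed
manifolds by a different integral method, based on an adjoint equation.

Finally, the method of Section 3.2 has elliptic antecedents. That a superlinear
absorption term can replace conditions at infinity in an integral estimate is
known from Brezis \cite{Br}. For manifolds with controlled volume growth, see
Pigola, Rigoli and Setti \cite{PRS}. The closest argument is the first step in
Wang and Zhang's gradient estimate for $p$-harmonic functions \cite{WZ}. They test
a Bochner inequality against high powers with a Lipschitz cut-off, and continue
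with a local Sobolev inequality and Moser iteration. Sung and Wang \cite{SW}, and
Dung and Dat \cite{DD} in the weighted case, then use volume growth to obtain the
sharp global constant, once the gradient of the logarithm is known to be bounded.
The point of the present paper is that the parabolic Harnack quantity satisfies
(\ref{absorb}), and that letting the exponent and the radius tend to infinity
together gives the exact constant at once, with no Sobolev inequality, iteration
or preliminary bound.

\end{document}
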